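\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\qb}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\xk}[1]{\xi^{\{#1\}}}
\newcommand{\site}{(\ol A/R)_{m\text{-}q^{p^m}\text{-}\mathrm{crys}}}

\title{Poincar\'e lemmas for $q$-de Rham complexes\\ of higher level}
\author{Claude}
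\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li proved that the $q$-jet complex computes the cohomology of a complete crystal on the $q$-crystalline site of level $m$, and that the higher $q$-de Rham complex computes a direct sum of copies of it. We give a short proof of both theorems. The main point is that base $p$ expansions define a quadratic Gr\"obner basis for the $q$-jet complex, which makes the linearized differential triangular. This also shows that the terms of the $q$-jet complex are free, and that those of the jet complex of Le Stum and Quir\'os are locally free.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article gives a simpler proof of the two comparison theorems of \cite{Li26}.

Let $p$ be a prime and $m\ge0$ an integer. Berthelot's divided powers of level $m$ \cite{Ber96} lead to a crystalline cohomology which the usual de Rham complex no longer computes. There are two substitutes. The jet complex of Le Stum and Quir\'os \cite{LQ01} computes the cohomology itself. The higher de Rham complex of Miyatani \cite{Miy15} is much smaller, and computes a finite direct sum of copies of it. Miyatani also found a gap in the proof that the terms of the jet complex are locally free \cite[\S0.2]{Miy15}, and recorded this question as open in \cite{Miy14}.

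Li combined level $m$ with the $q$-crystalline theory of Bhatt and Scholze \cite{BS22} in \cite{Li23}, and deformed both complexes in \cite{Li26}. Let $A$ be an $R$-algebra with $d$ \'etale coordinates and let $E$ be a complete crystal, as in Section~\ref{s:site}. His main results \cite[Corollaries 3.16 and 4.12]{Li26} are the quasi-isomorphisms
\begin{align*}
R\Gamma(\site,E)^{\oplus p^{md}}&\simeq E_A\ho_A\breve\Omega^{(m)}_{A/R,q}(\bullet),\\
R\Gamma(\site,E)&\simeq E_A\ho_A\Omega^{(m)}_{A/R,q}(\bullet).
\end{align*}
His proof is the only one we know. It first constructs a ring structure and a Frobenius on twisted divided polynomials by explicit formulas. The first theorem then needs a computation with stratifications. The second needs, as in \cite{LQ01}, an integration operator defined by cases, with long verifications that it is well defined and is a homotopy.

We prove both theorems, and the Poincar\'e lemmas behind them, without these three computations. The twisted divided powers are found inside a prismatic envelope, which is already a $\delta$-ring. The augmentation is written directly as a map of sheaves. The integration operator is replaced by a basis in which the differential is triangular. This basis also gives the freeness of the terms of the $q$-jet complex, of which we know no earlier proof even for $q=1$. Flatness of $E$ is not needed.

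The article is organized as follows. In Section~\ref{s:bin} we factor the $q$-binomial coefficients of higher level and define complexes with constant coefficients.

In Section~\ref{s:site} we compute the envelope (Proposition~\ref{p:U}) and reduce both theorems to statements with constant coefficients (Theorem~\ref{t:red}). The reduction is the linearization method of Grothendieck and Berthelot \cite{Ber74}, as used in \cite{GLQ23a} and \cite{Li26}. For $m=0$ the basis of the envelope goes back to \cite{Prd19} and \cite{GLQ23b}. The idea of dividing by one cyclotomic factor at a time occurs in \cite[\S4]{AL20} and \cite[Claim 2.16]{Li26}.

In Section~\ref{s:dR} we prove the first theorem (Corollary~\ref{c:dR}). The formal Poincar\'e lemma used there is proved by Miyatani's argument.

In Section~\ref{s:jet} we construct the basis (Theorem~\ref{t:basis}) and prove the second theorem (Corollary~\ref{c:jet}). A basis in degree two was given for $q=1$ in \cite[1.4]{LQ01}. Our construction is modelled on the quadratic Gr\"obner bases of Veronese rings (see \cite{ERT94}). Deducing acyclicity from such a basis is an idea of Priddy \cite{Pri70} and Anick \cite{Ani86}.

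We take definitions from \cite{Li26}, but no results. References marked ``cf.'' are for comparison only. Besides standard facts on rings and sites, we use three results of \cite{BS22} and Bergman's diamond lemma, all stated below.

Throughout, $\N=\{0,1,\dots\}$, $\Lambda=\Z_p[[q-1]]$ and $\fm=(p,q-1)$. Completions and closures are classical and $\fm$-adic. A \emph{topological basis} of a complete module is a family which is a basis modulo every $\fm^n$. For $k,l\in\N^d$ we put $|k|=\sum k_i$, and write $l\le k$ if $l_i\le k_i$ for all $i$. The standard basis of $\N^d$ is $\one_1,\dots,\one_d$.

\section{$q$-binomial coefficients of higher level}\label{s:bin}

Put $(n)_q=1+q+\dots+q^{n-1}$ and $(n)_q!=(1)_q\cdots(n)_q$. For $n\ge1$ let $\Phi_n=(p)_{q^{p^{n-1}}}$ be the $p^n$-th cyclotomic polynomial. The $\Phi_n$ are pairwise non-associated primes of the factorial ring $\Lambda$.

\begin{defi}[{\cite[Definition 1.7]{Li26}}]
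For $l\le k$ in $\N^d$, set
\[
\nu_k=\prod_{i=1}^d\bigl(\lfloor k_i/p^m\rfloor\bigr)_{q^{p^m}}!,\qquad
\mu_k=\frac1{\nu_k}\prod_{i=1}^d(k_i)_q!,\qquad
\qb kl=\frac{\mu_k}{\mu_l\,\mu_{k-l}}.
\]
\end{defi}

The following is a form of Kummer's rule on carries.

\begin{lem}[{cf. \cite[Lemma 1.8]{Li26}}]\label{l:kummer}
Up to units of $\Lambda$,
\[
\nu_k=\prod_i\prod_{n>m}\Phi_n^{\lfloor k_i/p^n\rfloor},\qquad
\mu_k=\prod_i\prod_{n=1}^m\Phi_n^{\lfloor k_i/p^n\rfloor}.
\]
Hence $\qb{k+l}l\in\Lambda$. It is a unit if $\lfloor(k_i+l_i)/p^n\rfloor=\lfloor k_i/p^n\rfloor+\lfloor l_i/p^n\rfloor$ for all $i$ and $1\le n\le m$.
\end{lem}
\begin{proof}
If $p\nmid u$, then $(p^tu)_q=\Phi_1\cdots\Phi_t\cdot(u)_{q^{p^t}}$, and the last factor is a unit, being congruent to $u$ modulo $q-1$. So $(j)_q!$ is a unit times $\prod_{n\ge1}\Phi_n^{\lfloor j/p^n\rfloor}$. Substituting $q^{p^m}$ for $q$ turns $\Phi_n$ into $\Phi_{n+m}$, and the two formulas follow. For the rest, use $\lfloor s+t\rfloor\ge\lfloor s\rfloor+\lfloor t\rfloor$.
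\end{proof}

Let $T$ be the free associative $\Lambda$-algebra on generators $e_k$ of degree one, for $k\in\N^d\setminus\{0\}$, with the graded derivation
\begin{equation}\label{e:de}
\dd e_k=-\sum_{0<l<k}\qb kl\,e_{k-l}\,e_l .
\end{equation}
In terms of the elements $e_k/\mu_k$ all the coefficients in this sum become $1$, and one sees that $\dd^2=0$.

\begin{defi}
For a finite set $S\subset\N^d\setminus\{0\}$, let $\kappa_S$ be the two-sided ideal of $T$ generated by the $e_k$ and $\dd e_k$ with $k\notin S$. Let $\omega_S=T/\kappa_S$ be the quotient DG algebra.

A \emph{$\partial$-module} is a $\Lambda$-module $M$ with endomorphisms $\partial_k$, $k\in\N^d$, such that $\partial_0=1$ and $\partial_k\partial_l=\qb{k+l}l\partial_{k+l}$. We give $M\otimes_\Lambda\omega_S$ the differential
\begin{equation}\label{e:diff}
\dd(v\otimes w)=\sum_{l\ne0}\partial_lv\otimes e_lw+v\otimes\dd w .
\end{equation}
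\end{defi}

This is a complex, since
\[
\dd^2(v\otimes w)=\sum_{k\neq0}\partial_kv\otimes\Bigl(\dd e_k+\sum_{0<l<k}\qb kle_{k-l}e_l\Bigr)w=0.
\]
The basic example of a $\partial$-module is the free module on symbols $\xk k$,
\[
V=\bigoplus_{k\in\N^d}\Lambda\,\xk k,\qquad
\partial_l\,\xk k=\qb kl\xk{k-l}\quad(\text{zero unless }l\le k).
\]
We write $V_{<t}$ for the span of the $\xk k$ with $k_i<t$ for all $i$.

\section{$q$-crystalline site of higher level}\label{s:site}

We regard $\Lambda$ as a $\delta$-ring with $\delta(q)=0$, write $\phi$ for Frobenius lifts, and put $\Phi=\Phi_{m+1}=(p)_{q^{p^m}}$. An element killed by $\delta$ has \emph{rank one}. By a \emph{prism} we mean a derived complete $\delta$-$\Lambda$-algebra $B$ without $\Phi$-torsion such that $B/\Phi$ has bounded $p^\infty$-torsion. In other words, $(B,(\Phi))$ is a bounded prism. We use the following cases of results of Bhatt and Scholze.

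\begin{itemize}
\item[(P1)] \cite[Lemma 3.7]{BS22} A prism $B$ is complete. A derived complete, completely flat complex of $B$-modules is a complete module, without $\Phi$-torsion and with bounded $p^\infty$-torsion modulo $\Phi$.
\item[(P2)] \cite[Proposition 3.13]{BS22} Let $B$ be a prism, let $Y_1,\dots,Y_d$ be variables of rank one, and let $g_i\in B[Y_i]$ be monic of positive degree. Among prisms $C$ with a $\delta$-map $B[Y]\to C$ sending each $g_i$ into $\Phi C$, there is an initial one, $B[Y]\{g_i/\Phi\}^\wedge$. It is completely flat over $B$, and commutes with completed base change along maps of prisms.
\item[(P3)] \cite[Corollary 2.39]{BS22} Let $B$ be a $p$-torsion-free $\delta$-ring over $\Z_p$, and let $g_1,\dots,g_d\in B$ be a regular sequence modulo $p$. The $\delta$-ring obtained by freely adjoining the $\phi(g_i)/p$ is the subring of $B[1/p]$ generated by $B$ and all $g_i^n/n!$.
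\end{itemize}

We first recall the setting of \cite[Definitions 2.7, 2.17 and 2.19]{Li26}.

\begin{defi}
For a prism $B$, put $\cN_B=\phi^{-1}(\Phi B)$, and $\gamma(a)=\phi(a)/\Phi-\delta(a)$ for $a\in\cN_B$. A \emph{PD ideal} is a closed ideal $I_B\subset\cN_B$ stable under $\gamma$. We then call $(B,I_B)$ a \emph{$q^{p^m}$-PD pair}, and put $J_B=\phi^{-m}(I_B)$.
\end{defi}

Here we read the completeness condition of \cite{Li26} on $I_B$ as closedness. This is automatic if $q^{p^m}-1\in I_B$, and in general it is needed for identity maps to be covers.

Fix a map of $q^{p^m}$-PD pairs $(R,I_R)\to(A,I_A)$ with $I_A=\ol{I_RA}$, where the bar over an ideal denotes closure. Fix rank one elements $x_1,\dots,x_d\in A$ such that $R[X]\to A$, $X_i\mapsto x_i$, is \'etale modulo every $\fm^n$. Put $\ol A=A/J_A$.

\begin{defi}
An object of $\site$ is a $q^{p^m}$-PD pair $(B,I_B)$ over $(R,I_R)$ with an $R$-algebra map $\ol A\to B/J_B$. Morphisms are the $\delta$-maps respecting these data. A morphism $B\to B'$ is a \emph{cover} if it is completely faithfully flat and $I_{B'}=\ol{I_BB'}$.

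A \emph{crystal} $E$ assigns functorially to each object $B$ a complete $B$-module $E(B)$, so that $C\ho_BE(B)\to E(C)$ is bijective for every morphism $B\to C$. We put $E_A=E(A)$.
\end{defi}

The pushout of a cover $B\to B'$ along $B\to C$ is the cover $C\to C\ho_BB'$, as usual for such sites. By (P1), the complete crystals of \cite{Li26} are crystals in our sense, with the additional property of having completely flat values.

\begin{lem}\label{l:desc}
\textup{(1)} Let $B\to B'$ be completely faithfully flat and let $K$ be a sequence of maps of complete $B$-modules. If $B'\ho_BK$ is a contractible complex of $\Lambda$-modules, then $K$ is an exact complex.

\textup{(2)} A crystal $E$ is a sheaf, and $H^i(B,E)=0$ for all objects $B$ and $i>0$.
\end{lem}
\begin{proof}
(1) Each $B'\otimes_BK/\fm^n$ is contractible, so $K/\fm^n$ is an exact complex by faithful flatness. The transition maps are surjective, so the limit $K$ is exact too.

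(2) The augmented \v Cech complex of $E$ for a cover $B\to B'$ becomes contractible after applying $B'\ho_B-$. It is therefore exact, and Cartan's criterion \cite[Tag 03F9]{Sta} applies.
\end{proof}

Next we construct the coproduct of an object with $A$.

\begin{lem}[{cf. \cite[Lemma 16.7]{BS22}}]\label{l:ideal}
For a prism $B$, the ideal $\cN_B$ is a PD ideal, and each subset $G\subset\cN_B$ lies in a smallest PD ideal. A $\delta$-$\Lambda$-map $f$ to a pair $(C,I_C)$ with $f(G)\subset I_C$ sends this smallest PD ideal into $I_C$.
\end{lem}
\begin{proof}
The ring $B/\Phi$ is derived $p$-complete with bounded $p^\infty$-torsion, hence complete. So $\Phi B$ and $\cN_B$ are closed. Since $\phi(\Phi)=p$ in the $p$-torsion-free ring $\Lambda/\Phi$, we have $\delta(\Phi)\equiv1\bmod\Phi$. If $\phi(a)=\Phi b$, it follows that
\[
\phi(\gamma(a))=\phi(b)-\delta(\Phi b)=(1-\delta(\Phi))\,\phi(b)-\Phi^p\delta(b)\in\Phi B.
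\]
Thus $\cN_B$ is a PD ideal. So are $\cN_B\cap f^{-1}(I_C)$ and all intersections of PD ideals, which proves the rest.
\end{proof}

\begin{lem}\label{l:lift}
For an object $C$, the rule $f\mapsto(f(x_i))_i$ is a bijection from morphisms $A\to C$ to $d$-tuples of rank one elements lifting the images of the $x_i$ in $C/J_C$.
\end{lem}
\begin{proof}
Such a tuple gives a $\delta$-map $R[X]\to C$. For $a\in J_C$ we have $a^{p^{m+1}}\equiv\phi^{m+1}(a)\equiv0\bmod\fm C$, so $J_C$ is a nil ideal modulo each $\fm^n$. It is also closed. By \'etaleness, our map extends uniquely to a ring map $f:A\to C$ lifting $\ol A\to C/J_C$.

View the $\delta$-structures as ring maps $w:A\to W_2(A)$ and $w:C\to W_2(C)$. The maps $w\circ f$ and $W_2(f)\circ w$ from $A$ to $W_2(C/\fm^n)$ kill a power of $\fm$. They agree on $R[X]$, and also modulo the nilpotent kernel of $W_2(C/\fm^n)\to C/\fm^n$. So they agree by \'etaleness, and $f$ is a $\delta$-map. Finally $f(I_A)\subset\ol{I_RC}\subset I_C$.
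\end{proof}

\begin{prop}[{cf. \cite[Propositions 2.22 and 2.23]{Li26}}]\label{p:cop}
Let $B$ be an object, and let $b_i\in B$ lift the image of $x_i$ in $B/J_B$. The coproduct $B\sqcup A$ exists. Its ring is
\[
B'=B[Y]\bigl\{(Y_i^{p^{m+1}}-\phi^{m+1}(b_i))/\Phi\bigr\}^\wedge,
\]
and the canonical morphism $\iota:A\to B\sqcup A$ sends $x_i$ to $Y_i$. It is completely faithfully flat over $B$, and $C\sqcup A=C\ho_B(B\sqcup A)$ for every morphism $B\to C$.
\end{prop}
\begin{proof}
The ideal $\cN_{B'}$ contains $I_B$ and the $\phi^m(Y_i-b_i)$. Give $B'$ the smallest PD ideal containing them, and the map $\ol A\to B/J_B\to B'/J_{B'}$. By (P2) and Lemma~\ref{l:ideal}, a morphism $B'\to C$ amounts to a morphism $B\to C$ together with rank one elements $y_i\in C$ such that $y_i-b_i\in J_C$. By Lemma~\ref{l:lift}, $B'$ is the coproduct. Complete flatness and base change come from (P2).

For faithfulness, it suffices to extend to $B'$ any map from $B/\fm$ to a perfect field $F$. By the universal property of Witt vectors, it lifts to a $\delta$-map $B\to W(F)$, which sends $q$ to $1$ and $\Phi$ to $p$. Send $Y_i$ to the Teichm\"uller lift of the image of $b_i$ in $F$. Then $\phi^{m+1}(Y_i-b_i)$ goes into $pW(F)$, and (P2) gives $B'\to W(F)\to F$.
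\end{proof}

If there is a morphism $f:A\to B$, we may take $b_i=f(x_i)$, which has rank one. The universal such case is
\[
U=\Lambda[X]^\wedge[Y]\bigl\{(Y_i^{p^{m+1}}-X_i^{p^{m+1}})/\Phi\bigr\}^\wedge,\qquad\delta(X_i)=0.
\]

\begin{prop}[{cf. \cite[Theorem 2.10 and Proposition 2.15]{Li26}}]\label{p:U}
The ring $U$ is flat over $\Lambda$. It contains the elements
\[
\xk k=\frac1{\nu_k}\prod_{i=1}^d\prod_{j=0}^{k_i-1}(Y_i-q^jX_i)\qquad(k\in\N^d),
\]
and they form a topological basis of $U$ over $\Lambda[X]^\wedge$.
\end{prop}
\begin{proof}
A complete, completely flat module over a noetherian ring is flat \cite[Tag 0912]{Sta}. This gives the first claim.

Let $n>m$. Applying $\phi^{n-m-1}$ to the defining relation gives $Y_i^{p^n}-X_i^{p^n}\in\Phi_nU$. In the domain $\Lambda/\Phi_n$, the element $q$ is a primitive $p^n$-th root of unity. So a product of $p^n$ consecutive factors $Y_i-q^jX_i$ is congruent to $Y_i^{p^n}-X_i^{p^n}$ modulo $\Phi_n$, and lies in $\Phi_nU$. Hence $\prod_{j<k_i}(Y_i-q^jX_i)$ is divisible by $\Phi_n^{\lfloor k_i/p^n\rfloor}$ for every $n>m$. Extension of ideals to the flat algebra $U$ preserves finite intersections, so it is divisible by the product of these powers. By Lemma~\ref{l:kummer}, $\xk k\in U$.

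Now put $q=1$, so that $\Phi=p$. By (P2) and (P3), $U$ specializes to the completion of the ring $D\subset\Q_p[X,Y]$ generated over $\Z_p[X,Y]$ by the divided powers of the $Y_i^{p^m}-X_i^{p^m}$. These elements are congruent to $(Y_i-X_i)^{p^m}$ modulo $p$, and $p^n/n!\in\Z_p$. So $D$ is also generated by the divided powers of the $(Y_i-X_i)^{p^m}$. It therefore has the $\Z_p[X]$-basis $\prod_i(Y_i-X_i)^{k_i}/\lfloor k_i/p^m\rfloor!$, which consists of the images of the $\xk k$. Thus the $\xk k$ form a basis modulo $\fm$. By complete flatness they form a basis modulo every $\fm^n$.
\end{proof}

Two morphisms $f,g:A\to B$ define a $\delta$-map $U\to B$ with $X_i\mapsto f(x_i)$ and $Y_i\mapsto g(x_i)$. Let $\xk k(f,g)$ be the image of $\xk k$.

\begin{lem}[{cf. \cite[Theorem 3.2]{Li26}}]\label{l:add}
For morphisms $f,g,h:A\to B$, we have $\xk k(f,f)=0$ if $k\ne0$, and
\[
\xk k(f,h)=\sum_{l\le k}\qb kl\,\xk{k-l}(f,g)\,\xk l(g,h).
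\]
\end{lem}
\begin{proof}
By (P2), it suffices to check the formulas in the prisms $\Lambda[X]^\wedge$ and $U\ho_{\Lambda[Y]}U$, where the second copy of $U$ has variables $(Y,Z)$. Both have topological bases over $\Lambda$, so we may multiply by $\nu_k$. The first formula is then clear. The second becomes a product of $d$ instances of the classical identity
\[
\prod_{j<n}(Z-q^jX)=\sum_{s+t=n}\frac{(n)_q!}{(s)_q!\,(t)_q!}\prod_{j<s}(Y-q^jX)\prod_{j<t}(Z-q^jY).
\]
It follows by induction from $Z-q^{s+t}X=q^t(Y-q^sX)+(Z-q^tY)$ and the $q$-Pascal rule.
\end{proof}

From now on $E$ is a crystal. If $f:A\to B$ is a morphism, Propositions~\ref{p:cop} and~\ref{p:U} give $B\sqcup A=B\ho_{\Lambda[X]}U$ and
\begin{equation}\label{e:exp}
E(B\sqcup A)=\widehat{\bigoplus_{k\in\N^d}}\;E(B)\,\xk k(f,\iota).
\end{equation}
Let $P(r)$ be the coproduct of $r+1$ copies of $A$, with canonical morphisms $\iota_0,\dots,\iota_r$. Put $\xk k_{ij}=\xk k(\iota_i,\iota_j)$.

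\begin{defi}
The \emph{linearization} of $E$ is $L(B)=E(B\sqcup A)$. It is a crystal by Proposition~\ref{p:cop}. For $v\in L(B)$, let $v_j\in E(B\sqcup P(r))$ be its image under $\mathrm{id}\sqcup\iota_j$. Applying \eqref{e:exp} to the object $B\sqcup A$, we define $\partial_kv\in L(B)$ by the Taylor formula
\begin{equation}\label{e:taylor}
v_1=\sum_k(\partial_kv)_0\,\xk k_{01}.
\end{equation}
The operators $\partial_k$ are $B$-linear and functorial in $B$. The same formula with $B$ omitted defines $R$-linear operators $\partial_k$ on $E_A$.
\end{defi}

\begin{prop}[{cf. \cite[Lemmas 2.25--2.28]{Li26}}]\label{p:L}
\textup{(1)} $L(B)$ and $E_A$ are $\partial$-modules.

\textup{(2)} If there is a morphism $A\to B$, then \eqref{e:exp} is an isomorphism of $\partial$-modules $L(B)\simeq E(B)\ho_\Lambda V$, where the $\partial_k$ act through $V$.

\textup{(3)} $R\Gamma(\site,L)=E_A$, compatibly with the $\partial_k$.
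\end{prop}
\begin{proof}
(1) Identifying $\iota_0$ with $\iota_1$ in \eqref{e:taylor} gives $\partial_0=1$. Over $P(2)$ we have
\[
\sum_k(\partial_kv)_0\,\xk k_{02}=v_2=\sum_l(\partial_lv)_1\,\xk l_{12}
=\sum_{k,l}(\partial_k\partial_lv)_0\,\xk k_{01}\xk l_{12}.
\]
Expand the left side by Lemma~\ref{l:add} and compare coefficients, using \eqref{e:exp} twice.

(2) This is Lemma~\ref{l:add} for the morphisms $f,\iota_0,\iota_1$.

(3) Let $j$ be the localization morphism at the object $A$. Then $L=j_*j^*E$, and $R^ij_*j^*E$ is the sheaf associated with $B\mapsto H^i(B\sqcup A,E)$. This vanishes for $i>0$ by Lemma~\ref{l:desc}(2). By the same lemma, the cohomology of $L$ is $R\Gamma(A,E)=E_A$. An element $v\in E_A$ corresponds to the section $B\mapsto\iota(v)$, and this respects \eqref{e:taylor}.
\end{proof}

\begin{thm}\label{t:red}
Let $S\subset\N^d\setminus\{0\}$ be finite and let $1\le t\le p^m$. Assume that each $\omega_S^r$ is a finite free $\Lambda$-module, and that
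\begin{equation}\label{e:formal}
0\to V_{<t}\to V\to V\otimes_\Lambda\omega_S^1\to V\otimes_\Lambda\omega_S^2\to\cdots
\end{equation}
is a contractible complex of $\Lambda$-modules. Then $L\otimes_\Lambda\omega_S$ is a resolution of $E^{\oplus t^d}$, and there is a quasi-isomorphism, functorial in $E$,
\[
R\Gamma(\site,E)^{\oplus t^d}\simeq E_A\otimes_\Lambda\omega_S.
\]
\end{thm}
\begin{proof}
Index the copies of $E$ by $k\in\{0,\dots,t-1\}^d$. The rule $(u_k)\mapsto\sum_ku_k\,\iota(x)^k$ is a map of sheaves $E^{\oplus t^d}\to L$. Let $K$ be the sequence of crystals
\[
0\to E^{\oplus t^d}\to L\to L\otimes_\Lambda\omega_S^1\to L\otimes_\Lambda\omega_S^2\to\cdots.
\]
Suppose that there is a morphism $f:A\to B$. For our indices $k$ we have $\nu_k=1$, so the $\iota(x)^k$ and the $\xk k(f,\iota)$ differ by a unitriangular matrix over $B$. By Proposition~\ref{p:L}(2), $K(B)$ is isomorphic to the completed tensor product of $E(B)$ with \eqref{e:formal}. So it is a contractible complex.

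For arbitrary $B$, this applies to $B'=B\sqcup A$. Since $K(B')=B'\ho_BK(B)$, Proposition~\ref{p:cop} and Lemma~\ref{l:desc}(1) show that $K(B)$ is an exact complex. (The map $B\to B'$ need not be a cover for this.)

Finally, each $L\otimes_\Lambda\omega_S^r$ is a finite direct sum of copies of $L$. By Proposition~\ref{p:L}(3), the resolution consists of acyclic sheaves, and its complex of global sections is $E_A\otimes_\Lambda\omega_S$.
\end{proof}

\section{Higher $q$-de Rham complex}\label{s:dR}

We first match the complexes of \cite{Li26} with those of Section~\ref{s:bin}. Li starts from the $q^{p^m}$-PD envelope of $A^{\ho(r+1)}$ along the image under $\phi^m$ of the diagonal ideal. Its ring is that of $P(r)$. To see this, let $B$ be a prism over $R$ and test both universal properties on the pair $(B,\cN_B)$. A $\delta$-$R$-map from either ring to $B$ amounts to $r+1$ such maps $A\to B$ which agree modulo $\phi^{-m}(\cN_B)$.

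Let $NP(\bullet)$ be the normalized complex of the cosimplicial ring $P(\bullet)$, that is, the intersection of the kernels of the degeneracies. It is a DG algebra under the cup product. The normalized complex of $E(P(\bullet))$ is a right DG module over it, denoted by $E_A\ho_ANP(\bullet)$.

\begin{lem}\label{l:NP}
The rule $e_k\mapsto\xk k_{01}$ makes $T$ a DG subalgebra of $NP(\bullet)$, and
\[
NP(\bullet)=A\ho_\Lambda T,\qquad E_A\ho_ANP(\bullet)=E_A\ho_\Lambda T
\]
in each degree. The differential is given by \eqref{e:diff}.
\end{lem}
\begin{proof}
Iterating \eqref{e:exp} shows that $E(P(r))$ is the completed direct sum of the modules
\[
E_A\cdot\xk{k^1}_{01}\xk{k^2}_{12}\cdots\xk{k^r}_{r-1,r}\qquad(k^1,\dots,k^r\in\N^d).
\]
The degeneracy which identifies $\iota_{j-1}$ with $\iota_j$ kills the summands with $k^j\ne0$. It maps the others bijectively onto the summands of $E(P(r-1))$. So the normalized part consists of the summands with all $k^j\neq0$, which are the $E_A\cdot e_{k^1}\cdots e_{k^r}$.

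By Lemma~\ref{l:add}, the element $\dd e_k=\xk k_{12}-\xk k_{02}+\xk k_{01}$ is given by \eqref{e:de}. By \eqref{e:taylor}, $\dd v=v_1-v_0=\sum_{l\ne0}\partial_lv\cdot e_l$ for $v\in E_A$. The Leibniz rule now gives \eqref{e:diff}.
\end{proof}

Let $K_S\subset NP(\bullet)$ be the closure of $A\kappa_S$. It is also the closure of $NP(\bullet)\kappa_S$, so it is a left ideal stable under $\dd$. If the terms of $\omega_S$ are finite free, the lemma gives an identity of complexes
\begin{equation}\label{e:ident}
E_A\ho_A\bigl(NP(\bullet)/K_S\bigr)=E_A\otimes_\Lambda\omega_S .
\end{equation}
The same proof for $B\sqcup P(\bullet)$ shows that the linearized complex, written $E\ho L^{(m)}(NP(\bullet)/K_S)$ in \cite{Li26}, is $L\otimes_\Lambda\omega_S$.

\begin{defi}[{\cite[Definition 3.8]{Li26}}]
In the rest of this section, $S=\{p^m\one_1,\dots,p^m\one_d\}$. The \emph{higher $q$-de Rham complex} is $\breve\Omega^{(m)}_{A/R,q}(\bullet)=NP(\bullet)/K_S$.
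\end{defi}

\begin{rem}
This is the complex described in \cite[Proposition 3.9]{Li26}. The ``DG-ideal'' in its definition must be understood as $K_S$, without closing under right multiplication by $A$. Indeed, for $m>0$ and $k=(p^m-1)\one_i$ we have $e_k\cdot x_i-q^{k_i}x_i\cdot e_k=e_{p^m\one_i}$.
\end{rem}

\begin{lem}[{cf. \cite[Lemma 3.4]{Miy15}, \cite[Lemma 3.11]{Li26}}]
The algebra $\omega_S$ is the exterior algebra on the $\epsilon_i=e_{p^m\one_i}$, with zero differential. For $t=p^m$, the sequence \eqref{e:formal} is a contractible complex.
\end{lem}
\begin{proof}
By Lemma~\ref{l:kummer}, $\qb k{p^m\one_i}$ is a unit whenever $k_i\ge p^m$. Modulo the $e_l$ with $l\notin S$, the element $\dd e_k$ vanishes unless $k=p^m(\one_i+\one_j)$. In that case it is a unit times $\epsilon_i\epsilon_j+\epsilon_j\epsilon_i$ if $i\ne j$, and a unit times $\epsilon_i^2$ if $i=j$. This proves the first claim.

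Thus $V\otimes_\Lambda\omega_S$ is the tensor product of $d$ copies of the complex $\partial_{p^m}:V\to V$ in one variable. This map kills $V_{<p^m}$, and sends the span of the other $\xk k$ isomorphically onto $V$. The second claim follows.
\end{proof}

Theorem~\ref{t:red} and \eqref{e:ident} now give the first main result.

\begin{cor}[{cf. \cite[Proposition 3.15 and Corollary 3.16]{Li26}}]\label{c:dR}
For every crystal $E$, the complex $E\ho L^{(m)}(\breve\Omega^{(m)}_{A/R,q}(\bullet))$ resolves $E^{\oplus p^{md}}$, and
\[
R\Gamma(\site,E)^{\oplus p^{md}}\simeq E_A\ho_A\breve\Omega^{(m)}_{A/R,q}(\bullet).
\]
\end{cor}

\section{$q$-jet complex}\label{s:jet}

In this section $S=\{k\in\N^d:0<|k|\le p^m\}$ and $\omega=\omega_S$. We call the elements of $S$ \emph{letters}.

\begin{defi}[{\cite[Definition 4.1]{Li26}}]
The \emph{$q$-jet complex} $\Omega^{(m)}_{A/R,q}(\bullet)$ is the quotient of $NP(\bullet)$ by the closed two-sided DG ideal generated by the $e_k$ with $|k|>p^m$.
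\end{defi}

\begin{lem}\label{l:two}
This ideal is $K_S$.
\end{lem}
\begin{proof}
We must show that $K_S$ is a right ideal. It is a closed left ideal stable under right multiplication by $T$, and $AT$ is dense in $NP(\bullet)$. So it suffices to show that $e_k\cdot a$ and $\dd e_k\cdot a$ lie in $K_S$ for $a\in A$ and $|k|>p^m$.

Let $H\subset U$ be the closed $\Lambda[X]$-span of the $\xk k$ with $|k|>p^m$. Since $(Y_i-q^{k_i}X_i)\xk k\in\Lambda\xk{k+\one_i}$, it is stable under $\Lambda[X,Y]$, and so under each $\nu_l\xk l$. As $U/H$ has no $\Lambda$-torsion, $H$ is an ideal. By base change, the degree one part of $K_S$ is an ideal of the ring $P(1)$. It therefore contains $e_k\cdot a=\iota_1(a)\,\xk k_{01}$. Then $\dd e_k\cdot a=\dd(e_k\cdot a)+e_k\cdot\dd a$ lies in $K_S$ too, because $\dd a$ is in the closure of $AT$.
\end{proof}

It remains to verify the two hypotheses of Theorem~\ref{t:red} with $t=1$. By definition, $\omega$ is generated by the $e_b$ with $b\in S$, subject to the relations
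\begin{equation}\label{e:rho}
\rho_k:=\sum_{\substack{a,b\in S\\ a+b=k}}\qb kb\,e_ae_b=0\qquad(|k|>p^m).
\end{equation}
The sum is empty for $|k|>2p^m$. We shall order the letters so that each of the other $\rho_k$ has a unit as its leading coefficient.

\begin{defi}
An \emph{atom} is a vector $p^j\one_i$ with $0\le j\le m$. Its \emph{weight} is $p^j$. Fix a total order on the atoms in which heavier atoms are larger. The \emph{expansion} of $k\in\N^d$ is the sequence of atoms obtained by repeatedly subtracting the largest atom that leaves a vector in $\N^d$. We write $l\prec k$ if the expansion of $l$ is lexicographically smaller than that of $k$, a proper initial segment counting as smaller.

For $k\neq0$, the \emph{head} $\tau(k)\in S$ is the sum of the longest initial segment of the expansion of $k$ whose total weight is at most $p^m$. A pair $(k,b)\in\N^d\times S$ is \emph{reducible} if $\tau(k+b)=b$.
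\end{defi}

In direction $i$, the expansion of $k$ contains $\lfloor k_i/p^m\rfloor$ atoms of weight $p^m$. The multiplicities of the lighter atoms are the lowest $m$ digits of $k_i$ in base $p$. Hence:
\begin{itemize}
\item[$(*)$] A sequence of atoms is the expansion of its sum if and only if it is non-increasing and each atom of weight $<p^m$ occurs fewer than $p$ times.
\end{itemize}
In particular, initial and final segments of expansions are expansions.

\begin{lem}\label{l:head}
Let $k\ne0$.
\begin{enumerate}
\item[\textup{(1)}] $|\tau(k)|=\min(|k|,p^m)$.
\item[\textup{(2)}] Among the letters $b\le k$, the largest for $\prec$ is $\tau(k)$.
\item[\textup{(3)}] $\qb k{\tau(k)}$ is a unit.
\item[\textup{(4)}] For a letter $b$, the pair $(k,b)$ is reducible if and only if $(\tau(k),b)$ is.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The weight of an atom in an expansion divides $p^m$ and all the earlier weights. So the partial sums of the weights cannot jump over $p^m$.

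(2) First, $b\le k$ implies $b\preceq k$. Indeed, the first atom of $b$ is at most the first atom of $k$, and if they are equal we subtract it and use induction. Now suppose that a letter $b\le k$ satisfies $\tau(k)\prec b$. The expansion of $\tau(k)$ is an initial segment of that of $k$, and $\tau(k)\prec b\preceq k$. So it is a proper initial segment of that of $b$. Then $|b|>|\tau(k)|$, contrary to (1).

(3) For $n\le m$, the number $p^n\lfloor k_i/p^n\rfloor$ is the total weight of the atoms $p^j\one_i$ with $j\ge n$ in the expansion of $k$. It is additive when the expansion is cut in two, so Lemma~\ref{l:kummer} applies.

(4) By (1), $(k,b)$ is reducible exactly when $|b|=p^m$ and the expansion of $b$ followed by that of $k$ is an expansion. By $(*)$, this depends on $k$ only through its first atom and, if that atom has weight $<p^m$, its multiplicity. These data are the same for $k$ and $\tau(k)$, because fewer than $p$ copies of such an atom have total weight less than $p^m$.
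\end{proof}

We write a word $e_{b_1}\cdots e_{b_r}$ in the letters as $b_1\cdots b_r$. Its \emph{multidegree} is $b_1+\dots+b_r$. It is \emph{normal} if no pair $(b_j,b_{j+1})$ is reducible. We order words first by length, and then lexicographically \emph{from the right}, using $\prec$. This is a well-order compatible with concatenation.

We use the following case of the diamond lemma \cite[Theorem 1.2]{Brg78}, which holds over any commutative ring. Consider homogeneous quadratic relations with distinct leading words and leading coefficients $1$. Suppose that, whenever relations $g,g'$ have leading words $ab,bc$, the element $ge_c-e_ag'$ is a linear combination of products $ug''v$ with leading word smaller than $abc$, where $g''$ is a relation and $u,v$ are words. Then the words which contain no leading word of a relation form a basis of the quotient algebra.

\begin{thm}\label{t:basis}
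The normal words form a $\Lambda$-basis of $\omega$. Every word is a linear combination of normal words of the same length and multidegree which are not larger than it. In particular, each $\Omega^{(m)}_{A/R,q}(r)=A\otimes_\Lambda\omega^r$ is a finite free $A$-module.
\end{thm}
\begin{proof}
Let $p^m<|k|\le2p^m$. By Lemma~\ref{l:head}(1)--(3), $k-\tau(k)$ is a letter, and the leading word of $\rho_k$ is $e_{k-\tau(k)}e_{\tau(k)}$, with a unit coefficient. Let $g_k$ be $\rho_k$ divided by this unit. The leading words are distinct, and they are exactly the reducible pairs of letters. Repeated rewriting with the $g_k$ proves the second assertion.

Let $(a,b)$ and $(b,c)$ be reducible pairs of letters, and put $k=a+b+c$. Then $|b|=|c|=p^m$, so $|k|>2p^m$. Since $\tau(a+b)=b$, Lemma~\ref{l:head}(4) gives $\tau(k)=c$. By Lemma~\ref{l:head}(2), applied twice, $abc$ is the largest word of length three and multidegree $k$. In the free algebra on the letters we have
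\[
\sum_{c'\le k}\qb k{c'}\rho_{k-c'}\,e_{c'}
=\sum_{a'+b'+c'=k}\frac{\mu_k}{\mu_{a'}\mu_{b'}\mu_{c'}}\,e_{a'}e_{b'}e_{c'}
=\sum_{a'\le k}\qb k{a'}e_{a'}\,\rho_{k-a'},
\]
where $a',b',c'$ run over letters. Every $\rho$ here is one of the relations \eqref{e:rho}, because $|k|>2p^m$. The coefficient of $abc$ is the unit $\lambda=\qb kc\qb{a+b}b$. The term $c'=c$ on the left is $\lambda g_{a+b}e_c$, and the term $a'=a$ on the right is $\lambda e_ag_{b+c}$. The other terms on both sides do not involve $abc$, so they involve only smaller words. This is the hypothesis of the diamond lemma.

The last assertion follows from Lemma~\ref{l:two} and \eqref{e:ident}.
\end{proof}

\begin{thm}[{cf. \cite[Theorem 3.3]{LQ01}, \cite[Theorem 4.10]{Li26}}]\label{t:formal}
The complex
\[
0\to\Lambda\to V\to V\otimes_\Lambda\omega^1\to V\otimes_\Lambda\omega^2\to\cdots
\]
is contractible over $\Lambda$.
\end{thm}
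\begin{proof}
The elements $[k;w]=\xk k\otimes w$, with $w=b_1\cdots b_r$ normal, form a basis of $V\otimes_\Lambda\omega$. Set aside $1=[0;\emptyset]$. Call any other basis element \emph{upper} if $r\ge1$ and $(k,b_1)$ is reducible, and \emph{lower} otherwise. A lower element has $k\ne0$, since $(0,b)$ is always reducible. For a lower element $\sigma=[k;w]$, put
\[
\sigma^+=[k-\tau(k);\,\tau(k)\,w].
\]
The word $\tau(k)w$ is normal by Lemma~\ref{l:head}(4), and $\sigma^+$ is upper. Conversely, if $[l;bw]$ is upper, then $\tau(l+b)=b$, and $[l+b;w]$ is lower by the same lemma. So $\sigma\mapsto\sigma^+$ is a bijection from the lower elements to the upper ones.

For a lower element $\sigma=[k;w]$, formula \eqref{e:diff} reads
\[
\dd\sigma=\sum_{b\in S,\ b\le k}\qb kb\,\xk{k-b}\otimes bw+\xk k\otimes\dd w.
\]
The term $b=\tau(k)$ is a unit times $\sigma^+$, by Lemma~\ref{l:head}(3). The other words $bw$ are smaller than $\tau(k)w$, by Lemma~\ref{l:head}(2). A word in $\dd w$ comes from splitting a letter $b_j$ of $w$ into two letters $b'b''$, and $b''\prec\tau(b_j)=b_j$. Reading from the right, it is also smaller than $\tau(k)w$. By Theorem~\ref{t:basis},
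\[
\dd\sigma=(\text{unit})\cdot\sigma^++(\text{a combination of basis elements with smaller words}).
\]

The differential preserves the total multidegree $k+b_1+\dots+b_r$. In each total multidegree there are finitely many basis elements, and each is determined by its word. Replacing every $\sigma^+$ by $\dd\sigma$ is therefore an invertible triangular change of basis. Hence
\[
V\otimes_\Lambda\omega=\Lambda\cdot1\ \oplus\bigoplus_{\sigma\text{ lower}}\bigl(\Lambda\sigma\xrightarrow{\ \sim\ }\Lambda\,\dd\sigma\bigr)
\]
as complexes, which proves the theorem.
\end{proof}

Theorems~\ref{t:basis} and~\ref{t:formal} are the hypotheses of Theorem~\ref{t:red} for $t=1$. With Lemma~\ref{l:two} and \eqref{e:ident}, we obtain the second main result.

\begin{cor}[{cf. \cite[Proposition 4.11 and Corollary 4.12]{Li26}}]\label{c:jet}
For every crystal $E$, the complex $E\ho L^{(m)}(\Omega^{(m)}_{A/R,q}(\bullet))$ resolves $E$, and
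\[
R\Gamma(\site,E)\simeq E_A\ho_A\Omega^{(m)}_{A/R,q}(\bullet).
\]
\end{cor}

\begin{rem}
Theorem~\ref{t:basis} also answers the question of \cite[\S0.2]{Miy15}. Let $X$ be smooth over an $m$-PD scheme on which $p$ is nilpotent, and let $\Lambda$ act on $\mathcal O_X$ through $q=1$. In local coordinates, the normalized complex of the $m$-PD envelopes of the diagonals is $\mathcal O_X\otimes_\Lambda T$, and \eqref{e:de} holds (see \cite{Miy15}). The $\xk k$ with $|k|>p^m$ span an ideal, because now $\xk k\xk l\in\Z\,\xk{k+l}$. The proof of Lemma~\ref{l:two}, without completions, identifies the $r$-th term of the jet complex of \cite{LQ01} with $\mathcal O_X\otimes_\Lambda\omega^r$. This term is therefore locally free for every $r$.
\end{rem}

\end{document}
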